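\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\cW{\mathcal W}
\def\pp{\mathfrak p}
\def\eps{\varepsilon}
\def\BB{\mathbf B}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\INTE{K_2^T(E)_{\textup{int}}}
\DeclareMathOperator{\Tate}{Tate}

\begin{document}

\title[$K_2$ of elliptic curves over cubic and quartic fields]{A short proof of a theorem on $K_2$ of elliptic curves over cubic and quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunault, de Jeu, Liu and Rodriguez Villegas found families of elliptic curves over cubic and quartic fields that carry as many independent integral elements of $K_2$ as Beilinson's conjecture predicts. We give a short proof of their theorem, including its control of torsion and its exact limit formula for the regulator. Integrality is read off from a Weierstra\ss{} cubic, and the regulator from a circle on the Tate curve.
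\end{abstract}

\keywords{$K_2$, elliptic curve, tame symbol, Beilinson regulator, Tate curve}
\subjclass[2020]{Primary: 19F27; secondary: 11G05, 19E08}

\maketitle

\section{Introduction}

The conjectures of Beilinson~\cite{Be85}, which grew out of work of Borel and of Bloch~\cite{Bl00}, express special values of $L$-functions through regulators on $K$-groups. For an elliptic curve $E$ over a number field $F$, the group in question is a subgroup $\INTE$ of $K_2(F(E))$, defined by an integrality condition whose necessity was discovered by Bloch and Grayson~\cite{BG86}. Its rank should be $[F:\Q]$. To obtain even the lower bound, one has to write down elements, show that they are integral, and show that their regulator is not zero. In a family, the last step can be done by letting the curve degenerate, as Liu and de Jeu did over real quadratic fields~\cite{LJ15}.

Brunault, de Jeu, Liu and Rodriguez Villegas~\cite{BJLR} obtained the lower bound for families of curves over cubic and quartic fields, most of them non-Abelian. Their elements $S_s$ come from a point of order $N=7$, $8$ or $10$ by Bloch's construction. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem~4.13]{BJLR}. Here is a special case, with $N=7$; the full statement is Theorem~\ref{thm:main}.

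\begin{theorem}\label{thm:sample}
For $a$ in $\Z$, let $t$ be a root of $X^3+aX^2-(a+1)X+1$, and let $E$ be the elliptic curve
\[
y^2+(1+t-t^2)xy-(t^3-t^2)y=x^3-(t^3-t^2)x^2
\]
over $\Q(t)$. The elements $S_1,S_2,S_3$ attached to the point $(0,0)$ lie in $\INTE$. As $|a|\to\infty$, their Beilinson regulator is $2^3\,7^5\log^3|a|+O(\log^2|a|)$.
\end{theorem}

The only earlier proof known to us is that of~\cite{BJLR}. There, integrality rests on a case-by-case study of three sections of a regular model, the list of Kodaira fibres, a prime-by-prime search for minimal equations, and a count of the roots of unity in the fields. The regulator is found from Bloch's formula involving the elliptic dilogarithm, the Fourier expansion of that function, the real locus of $X_1(N)$, and a separate calculation at each of ten cusps.

We replace all of this by three observations.
\begin{enumerate}
\item The three points that support a symbol can be separated on some Weierstra\ss{} cubic, which need be neither minimal nor regular. On that cubic the tame symbol can be seen at every valuation at once. One partial derivative then settles all primes and all three values of $N$.
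\item On a suitable circle in $\C^\times/q^\Z$, the functions in the symbols are nearly monomials. The regulator integral therefore reduces to winding numbers. For real $q$, this circle generates the anti-invariant homology.
\item There is no need to find out which root of the defining polynomial approaches which cusp. A count shows that each relevant cusp occurs exactly once.
\end{enumerate}
The results on elliptic curves that we quote are the group law on a Weierstra\ss{} cubic, the Tate normal form, and the Tate uniformisation.

Several ingredients come from earlier work. The elements and the families are those of~\cite{BJLR}, as are the use of the function $-g/f$, the role of the point $2P$, and the plan of passing to the cusps. Testing a tame symbol at a point of a singular model goes back to Dokchitser, de Jeu and Zagier \cite[Theorem~8.3]{DJZ}, and is applied to a different construction in \cite[Section~6]{BJLR}. The appearance of the third Bernoulli polynomial under degeneration is classical \cite{BG86,SS91}, and regulator periods over vanishing cycles are studied in, e.g., \cite{DK11,LJ15}. Recently Graham, Horawa, Lack and Luo~\cite{GHLL} wrote the same symbols in terms of theta functions, and expressed their regulators exactly as integrals of Eisenstein series. The coefficient in our estimate~\eqref{eq:regT} corresponds to the constant term in their Theorem~4.1, so we claim no novelty for that estimate, only a short derivation. The integrality criteria of \cite{SS91,GHLL} concern $K_2\otimes\Q$, and do not give the exact multiple required here.

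The paper is organised as follows. Section~\ref{sec:reg} contains the definitions, and Section~\ref{sec:crit} the integrality criterion. In Section~\ref{sec:fam} we introduce the elements and the families, prove integrality, and state the main theorem. Its proof is finished in Section~\ref{sec:ind}.

\section{Integral elements and the Beilinson regulator}\label{sec:reg}

We recall the definitions, for which see \cite[\S3]{DJZ} and \cite[\S1]{LJ15}. Let $E$ be an elliptic curve over a number field $F$. A discrete valuation $v$ of $F(E)$ gives a homomorphism $T_v$, the tame symbol, from $K_2(F(E))$ to the multiplicative group of its residue field. It sends $\{f,g\}$ to the residue class of
\[
(-1)^{v(f)v(g)}f^{v(g)}g^{-v(f)} .
\]
In particular, $T_v\{f,g\}=1$ if $f$ and $g$ are both units at $v$, or if one of them is a unit with residue $1$.

The group $K_2^T(E)$ is the common kernel of the $T_v$ for the valuations given by the closed points of $E$. Its subgroup $\INTE$ is the common kernel for the valuations given by all prime divisors on a regular, flat and proper model of $E$ over $\OO_F$. We shall prove that our elements are killed by $T_v$ for \emph{every} discrete valuation $v$ of $F(E)$, so this model will not be needed.

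For an elliptic curve $E$ over $\C$, a class $\gamma$ in $H_1(E(\C),\Z)$, and $\alpha=\sum_i\{f_i,g_i\}$ in $K_2^T(E)$, put
\[
\langle\gamma,\alpha\rangle=\frac1{2\pi}\int_\gamma\sum_i\eta(f_i,g_i),
\qquad
\eta(f,g)=\log|f|\,\mathrm d\arg g-\log|g|\,\mathrm d\arg f .
\]
Any loop in the class $\gamma$ that misses the zeros and poles may be used, and the result depends only on $\gamma$ and $\alpha$.

We need the regulator only when $F$ is totally real, say with embeddings $\sigma_1,\dots,\sigma_d$. The subgroup $H_1(E^{\sigma_k}(\C),\Z)^-$ of classes reversed by complex conjugation is then infinite cyclic. Let $\gamma_k$ be a generator. The \emph{Beilinson regulator} of $\alpha_1,\dots,\alpha_d$ in $K_2^T(E)$ is
\[
\bigl|\det\bigl(\langle\gamma_k,\alpha_s^{\sigma_k}\rangle\bigr)_{1\le k,s\le d}\bigr| .
\]
If it is not zero, then the $\alpha_s$ are linearly independent over $\Z$.

\section{An integrality criterion}\label{sec:crit}

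Let $E$ be an elliptic curve over a number field $F$. Let $\OO_\pp$ be the localisation of $\OO_F$ at a maximal ideal $\pp$, with uniformiser $\pi$. A Weierstra\ss{} equation for $E$ with coefficients in $\OO_\pp$ defines a projective plane cubic $\cW$ over $\OO_\pp$. Its special fibre is reduced and irreducible. So $\cW$ is a hypersurface that is regular in codimension one, and hence is normal. Whether or not the equation is minimal, the points of $E(F)$ with non-singular reduction form a subgroup, on which reduction is a homomorphism \cite[Theorem~IV.5.3]{Si94}.

\begin{prop}\label{prop:crit}
Let $O$, $A$, $B$ be distinct points of $E(F)$, with $O$ the origin, and let $N\ge1$. Let $f$ and $g$ in $F(E)^\times$ satisfy
\[
(f)=N(A)-N(O),\qquad (g)=N(B)-N(O),\qquad f(B)=g(A)=1 .
\]
Suppose that the value of $h=-g/f$ at $O$ is a root of unity $\zeta$, of order $M$. Suppose also that for each $\pp$, at least one of $A$, $B$ and $A-B$ has non-singular reduction on some Weierstra\ss{} equation over $\OO_\pp$. Then $M\{f,g\}$ lies in $\INTE$.
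\end{prop}

\begin{proof}
We show that $T_v\{f,g\}$ is a power of the residue of $\zeta$ for every discrete valuation $v$ of $F(E)$. Since $\{f,-f\}=0$, we have $\{f,g\}=\{f,h\}$. The tame symbol is therefore $\zeta^N$ at $O$, and it is $1$ at all other closed points of $E$. So let $v$ be non-trivial on $F$, lying above $\pp$.

\emph{Separating the points.} Start with the given equation over $\OO_\pp$. If a point $(x,y)$ is not integral, then $x$ and $y$ have orders $-2e$ and $-3e$ for some $e\ge1$. Pass to the coordinates $(\pi^{2e}x,\pi^{3e}y)$, with $e\ge0$ minimal such that $A$, $B$ and $A-B$ all become integral, and let $\cW$ be the resulting cubic. None of these three points reduces to the origin. One of them still has non-singular reduction: if $e>0$, then the special fibre is $y^2=x^3$, and one of the three $x$-coordinates is a unit.

We may thus label $O,A,B$ as $Q_1,Q_2,Q_3$ in such a way that $Q_2-Q_1$ has non-singular reduction. The points $Q_2-Q_1$ and $Q_3-Q_1$ have different reductions, as otherwise $Q_3-Q_2$ would reduce to the origin. Now identify $E$ with the generic fibre of $\cW$ by $Q\mapsto Q-Q_1$. Then $O$, $A$ and $B$ extend to sections of $\cW$ that meet the special fibre in three distinct points $\bar O$, $\bar A$ and $\bar B$.

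\emph{Computing the symbol.} Let $U$ be the complement in $\cW$ of the sections $O$ and $A$. As $\cW$ is normal and the divisor of $\pi$ is prime, $\pi^mf$ is invertible on $U$ for some integer $m$. The section $B$ lies in $U$ and $f(B)=1$, so $m=0$. In the same way, $g$ is invertible away from the sections $O$ and $B$, and $h$ away from the sections $A$ and $B$.

Since $\cW$ is proper, the valuation ring of $v$ dominates the local ring of $\cW$ at a point $\xi$ of the special fibre. If $\xi$ is none of $\bar O$, $\bar A$, $\bar B$, then $f$ and $g$ are units at $v$. If $\xi=\bar B$, then $f$ has residue $1$, and if $\xi=\bar A$, then $g$ has residue $1$. In these cases $T_v\{f,g\}=1$. If $\xi=\bar O$, then $T_v\{f,g\}=T_v\{f,h\}$ is the residue of $\zeta^{-v(f)}$.
\end{proof}

\section{\texorpdfstring{$K_2$}{K2} of elliptic curves with a point of order 7, 8 or 10}\label{sec:fam}

We now describe the elements, curves and fields of~\cite{BJLR}, and apply Proposition~\ref{prop:crit} to them.

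\subsection{Bloch's elements}\label{sec:bloch}

Let $E$ be an elliptic curve over a subfield $F$ of $\C$, and let $P$ in $E(F)$ have order $N\ge3$. For $1\le s\le N-1$, choose $f_s$ in $F(E)^\times$ with divisor $N(sP)-N(O)$, and put
\[
T_{s,l}=\Bigl\{\frac{f_s}{f_s(lP)},\frac{f_l}{f_l(sP)}\Bigr\}\quad(l\ne s),
\qquad
S_s=\sum_{\substack{1\le l\le N-1\\ l\ne s}}T_{s,l}.
\]
These depend only on the pair $(E,P)$. In~\cite{BJLR} they are called $T_{P,s,l}$ and $S_{P,s}$.

Over $\C$, the functions can be written down. Identify $E(\C)$ with $\C^\times/q^\Z$, where $0<|q|<1$. The product
\[
\theta(z)=(1-z)\prod_{n\ge1}(1-q^nz)(1-q^n/z)
\]
vanishes exactly on $q^\Z$, with simple zeros, and satisfies
\begin{equation}\label{eq:theta}
\theta(qz)=\theta(1/z)=-z^{-1}\theta(z).
\end{equation}
Write $sP$ as the class of $w_s^{-1}$, where
\begin{equation}\label{eq:xs}
|w_s|=|q|^{x_s},\qquad 0\le x_s<1 .
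\end{equation}
Then $Nx_s$ is an integer, $w_s^N=q^{Nx_s}$, and $x_s\equiv sx_1$ modulo $\Z$. We may take
\begin{equation}\label{eq:fs}
f_s(z)=z^{Nx_s}\Bigl(\frac{\theta(w_sz)}{\theta(z)}\Bigr)^N,
\end{equation}
since by~\eqref{eq:theta} this is invariant under $z\mapsto qz$, and it has the right divisor.

The next lemma is the known formula for the Weil pairing in terms of the $f_s$ (see~\cite{Mi04}), in a case where the pairing is trivial.

\begin{lemma}\label{lem:sign}
If $f$ and $g$ are the two entries of $T_{s,l}$, then $-g/f$ takes the value $(-1)^{N+1}$ at $O$. In particular, $T_{s,l}$ and $S_s$ lie in $K_2^T(E)$.
\end{lemma}

\begin{proof}
The group $\mathrm{SL}_2(\Z)$ is transitive on the elements of order $N$ in $(\Z/N\Z)^2$, so we can choose the uniformisation such that $P$ is a root of unity. Then all $x_s$ vanish, and by~\eqref{eq:fs} the value of $g/f$ at $O$ is the $N$th power of
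\[
\frac{\theta(w_l)}{\theta(1/w_l)}\cdot\frac{\theta(1/w_s)}{\theta(w_s)}\cdot\frac{\theta(w_s/w_l)}{\theta(w_l/w_s)}
=(-w_l)\Bigl(-\frac1{w_s}\Bigr)\Bigl(-\frac{w_s}{w_l}\Bigr)=-1 .
\]
The tame symbol of $\{f,g\}=\{f,-g/f\}$ at $O$ is thus $(-1)^{N(N+1)}=1$. At the other points it is trivial by the normalisation of $f$ and $g$.
\end{proof}

\subsection{The families of curves}\label{sec:curves}

From now on $N$ is $7$, $8$ or $10$, and $d=\lfloor (N-1)/2\rfloor$, so that $d$ is $3$, $3$ or $4$. Consider the Tate normal form
\[
E_t\colon\ y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),
\]
whose coefficients and discriminant $\Delta$ are given in Table~\ref{tab:tnf}. We use the following classical fact (see \cite[Table~3]{Ku76}). Over a field $K$ of characteristic $0$, the map $t\mapsto(E_t,P)$ is a bijection from the set of $t$ in $K$ at which $\Delta$ is defined and non-zero, to the set of $K$-isomorphism classes of elliptic curves with a $K$-rational point of order $N$.

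\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|ccc}
$N$ & $b$ & $c$ & $\Delta$\\ \hline
$7$ & $t^2(t-1)$ & $t(t-1)$ & $t^7(t-1)^7(t^3-8t^2+5t+1)$\\
$8$ & $(t-1)(2t-1)$ & $\frac{(t-1)(2t-1)}{t}$ & $\frac{(t-1)^8(2t-1)^4(8t^2-8t+1)}{t^4}$\\
$10$ & $\frac{t^3(t-1)(2t-1)}{(t^2-3t+1)^2}$ & $-\frac{t(t-1)(2t-1)}{t^2-3t+1}$ & $\frac{t^{10}(t-1)^{10}(2t-1)^5(4t^2-2t-1)}{(t^2-3t+1)^{10}}$
\end{tabular}
\medskip
\caption{The curves $E_t$.}\label{tab:tnf}
\end{table}

Put $\kappa=b/c^2$ and $\lambda=1/c$. Substituting $(c^2x,c^3y)$ for $(x,y)$ turns the equation of $E_t$ into
\begin{equation}\label{eq:model}
y^2+(\lambda-1)xy-\kappa\lambda y=x^3-\kappa x^2,
\end{equation}
which has discriminant $\Delta/c^{12}$. Table~\ref{tab:u} defines a second coordinate $u$ on the $t$-line, and gives $\kappa$ and $\lambda$ in terms of it. It also lists a set $\Sigma$ of $d$ points of the line, outside which $\kappa$ and $\lambda$ have no poles.

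\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|ccccc}
$N$ & $t$ & $\kappa$ & $\lambda$ & $u$ on $\Sigma$ & $t$ on $\Sigma$\\ \hline
$7$ & $u$ & $\frac1{u-1}$ & $\frac1{u(u-1)}$ & $0,1,\infty$ & $0,1,\infty$\\
$8$ & $\frac1{u+1}$ & $\frac1{u(u-1)}$ & $\frac{u+1}{u(u-1)}$ & $0,1,\infty$ & $1,\frac12,0$\\
$10$ & $\frac{1-u}2$ & $-\frac1u\cdot\frac{u-1}{u+1}$ & $\frac1u\bigl(1+\frac{u+1}{u-1}-\frac{u-1}{u+1}\bigr)$ & $-1,0,1,\infty$ & $1,\frac12,0,\infty$
\end{tabular}
\medskip
\caption{The coordinate $u$ and the set $\Sigma$.}\label{tab:u}
\end{table}

\subsection{Integrality}\label{sec:int}

On the equation~\eqref{eq:model}, the hypothesis of the criterion can be checked at all primes together.

\begin{prop}\label{prop:int}
Let $E=E_t$ be an elliptic curve as above, with $t$ in a number field $F$. If $\kappa\in\OO_F^\times$ and $\lambda\in\OO_F$, then all $\gcd(2,N)\,T_{s,l}$ and all $\gcd(2,N)\,S_s$ lie in $\INTE$.
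\end{prop}

\begin{proof}
The equation~\eqref{eq:model} has coefficients in $\OO_F$. The tangent at $P$ is $y=0$, so $-2P=(\kappa,0)$. The partial derivative of the equation with respect to $y$ at this point is the unit $-\kappa$. Hence every multiple of $2P$ has non-singular reduction at every prime. One of $s$, $l$ and $s-l$ is even, so Proposition~\ref{prop:crit} applies to $A=sP$ and $B=lP$. By Lemma~\ref{lem:sign} we have $M=\gcd(2,N)$.
\end{proof}

The fields are defined by families of polynomials $p_a$ of degree $d$, with an integer parameter $a$. The four cubic families are
\begin{equation}\label{eq:cubic}
p_a(X)=X^3+aX^2-(a+\eps+\eps'+1)X+\eps,
\end{equation}
with $\eps,\eps'\in\{\pm1\}$ fixed. The forty quartic families are
\begin{equation}\label{eq:quartic}
p_a(X)=X^4+aX^3+(\mu-\eps-1)X^2+(\nu-a)X+\eps .
\end{equation}
Here we fix $\eps=\pm1$, a positive or negative divisor $m$ of $16$, and $(\mu,\nu)=(m,0)$ or $(0,m)$. The parameter $a$ runs through the integers for which $m$ divides $4(a+\eps-1)$. This is no condition if $|m|\le4$; it says that $a$ is even if $|m|=8$, and that $a\equiv1-\eps$ modulo $4$ if $|m|=16$. So these are exactly the families of \cite[Table~5]{BJLR}.

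In both cases we can write
\begin{equation}\label{eq:pencil}
p_a=p_0+a\,p_\infty,\qquad p_\infty=X^2-X\ \text{ or }\ X^3-X,
\end{equation}
and the roots of $p_\infty$ are the $d-1$ finite values of $u$ on $\Sigma$.

\begin{lemma}\label{lem:units}
Let $u$ be a root of $p_a$. In the cubic case $u$ and $u-1$ are algebraic units, and in the quartic case $u$ and $\frac{u-1}{u+1}$ are. Moreover, $p_0$ and $p_\infty$ are coprime, and $p_a$ is irreducible over $\Q$ for $|a|\gg0$.
\end{lemma}

\begin{proof}
We have $p_a(0)=\eps$, and in the cubic case $p_a(1)=-\eps'$. In the quartic case $p_a(\pm1)=\mu\pm\nu\ne0$, and $\frac{u-1}{u+1}$ is a root of
\begin{multline*}
(1-X)^4p_a\Bigl(\frac{1+X}{1-X}\Bigr)=(\mu-\nu)X^4+\bigl(2\nu-4(a+\eps-1)\bigr)X^3\\
+\bigl(8(1+\eps)-2\mu\bigr)X^2+\bigl(4(a+\eps-1)+8(1-\eps)-2\nu\bigr)X+(\mu+\nu).
\end{multline*}
All coefficients are divisible by $m$, and the outer two are $\pm m$. This proves the claims about units. The same values show that $p_0$ does not vanish at any root of $p_\infty$.

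A monic factor of $p_a$ in $\Z[X]$ of degree between $1$ and $d-1$ is determined by its degree and its values at the roots of $p_\infty$. These values divide non-zero integers that do not depend on $a$, so only finitely many factors can occur. Each divides $p_a$ for at most one $a$, since $p_0$ and $p_\infty$ are coprime.
\end{proof}

\subsection{The main theorem}\label{sec:main}

Let $B_3(X)=X^3-\frac32X^2+\frac12X$, and let $\BB$ be the function of period $1$ on $\R$ that agrees with $B_3$ on $[0,1]$. It is odd. The following is \cite[Theorem~4.13]{BJLR}, with an error term added.

\begin{theorem}\label{thm:main}
Let $N$ be $7$ or $8$ and fix a family~\eqref{eq:cubic}, or let $N=10$ and fix a family~\eqref{eq:quartic}. Let $u$ be a root of $p_a$, let $F=\Q(u)$, and define $t$ by Table~\ref{tab:u}. Assume that $\Delta(t)$ is defined and non-zero, and let $E=E_t$ and $P=(0,0)$.
\begin{enumerate}
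\item For $1\le s\le N-1$, the element $\gcd(2,N)\,S_s$ lies in $\INTE$.
\item For $|a|\gg0$, the field $F$ is totally real of degree $d$, and $S_1,\dots,S_d$ are linearly independent. As $|a|\to\infty$, the Beilinson regulator $R(a)$ of the elements $\gcd(2,N)\,S_s$ with $1\le s\le d$ satisfies
\[
R(a)=C_N\,\Bigl|\det\Bigl(\frac{N^4}3\,\BB\Bigl(\frac{ks}N\Bigr)\Bigr)_{1\le k,s\le d}\Bigr|\,\log^d|a|+O(\log^{d-1}|a|),
\]
where $C_7=1$ and $C_8=C_{10}=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:units} and Table~\ref{tab:u}, $\kappa$ is a unit and $\lambda$ is integral, also when $p_a$ is reducible. So (1) follows from Proposition~\ref{prop:int}. Part (2) is proved in Section~\ref{sec:ind}.
\end{proof}

\begin{remark}
We take $R(a)$ to be the regulator of the integral elements $\gcd(2,N)\,S_s$, as is done in \cite[Section~5.3]{BJLR}. That of $S_1,\dots,S_d$ is $R(a)/\gcd(2,N)^d$.
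\end{remark}

\section{Linear independence}\label{sec:ind}

We first estimate the regulator integral on $\C^\times/q^\Z$ for small $q$. We then show that for $|a|\gg0$ all conjugates of $E$ are of this form, with $q$ small and real.

\subsection{The regulator on a circle}\label{sec:circle}

\begin{prop}\label{prop:circle}
Let $P$ be a point of order $N$ on $\C^\times/q^\Z$, let $x_s$ be as in~\eqref{eq:xs}, and let $\gamma$ be the class of a positively oriented circle about $0$. Then, as $q\to0$,
\[
\langle\gamma,S_s\rangle=-\frac{N^3}3\,\BB(x_s)\log|q|+O(1),
\]
where the implied constant depends only on $N$.
\end{prop}

\begin{proof}
We use the functions~\eqref{eq:fs}, and the circle of radius $\delta=|q|^{1/(2N)}$. For $z$ on this circle, each of $z$, $q/z$, $w_sz$ and $q/(w_sz)$ has absolute value at most $\delta$. The product for $\theta$ then gives $f_s=z^{Nx_s}e^{\varphi_s}$, with $\varphi_s$ holomorphic near the circle, and with $\varphi_s$ and $z\varphi_s'$ both $O(\delta)$ on it. So $f_s$ has winding number $Nx_s$. Also $\int_\gamma\eta(f_s,f_l)\to0$, because $\eta(z,z)=0$ and $\delta\log\delta\to0$. By the bilinearity of $\eta$, only the normalising constants remain:
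\begin{equation}\label{eq:wind}
\langle\gamma,T_{s,l}\rangle=Nx_s\log|f_l(sP)|-Nx_l\log|f_s(lP)|+o(1).
\end{equation}

Let $z\ne1$ satisfy $z^N\in q^\Z$ and $|z|=|q|^x$ with $|x|<1$. Then $|qz|$ and $|q/z|$ are at most $|q|^{1/N}$, so $\theta(z)=(1-z)(1+o(1))$. Hence
\[
\log|\theta(z)|=\min(0,x)\log|q|+O(1).
\]
This includes the case $x=0$, where $z$ is an $N$th root of unity other than $1$. Taking $z=w_s/w_l$ and $z=1/w_l$, we obtain
\[
\log|f_s(lP)|=N\bigl(\min(x_s,x_l)-x_sx_l\bigr)\log|q|+O(1).
\]

For $x$ and $y$ in $[0,1)$ we have
\[
3(x-y)\bigl(\min(x,y)-xy\bigr)=\BB(x-y)-\BB(x)+\BB(y).
\]
Indeed, both sides are antisymmetric, and for $x\ge y$ both equal $3y(x-y)(1-x)$. So~\eqref{eq:wind} becomes
\begin{equation}\label{eq:regT}
\langle\gamma,T_{s,l}\rangle=\frac{N^2}3\bigl(\BB(x_s-x_l)-\BB(x_s)+\BB(x_l)\bigr)\log|q|+O(1).
\end{equation}
The main term vanishes for $l=s$, and for $l=0$ if we put $x_0=0$, so we may sum it over all $l$ in $\Z/N\Z$. Since $x_l\equiv lx_1$ modulo $\Z$ and $\BB$ is odd, the sums of $\BB(x_l)$ and of $\BB(x_s-x_l)$ are zero. The result follows.
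\end{proof}

\subsection{Real Tate curves}\label{sec:tate}

We recall the Tate uniformisation \cite[Theorem~V.1.1]{Si94}. For $0<|q|<1$ there is an elliptic curve
\[
\Tate(q)\colon\ y^2+xy=x^3+a_4(q)x+a_6(q),
\]
where $a_4$ and $a_6$ are convergent series in $\Z[[q]]$, with $j$-invariant $q^{-1}+744+\cdots$. With $s_1=\sum_{n\ge1}nq^n/(1-q^n)$, the formulae
\begin{equation}\label{eq:tate}
x=\sum_{n\in\Z}\frac{q^nz}{(1-q^nz)^2}-2s_1,\qquad
y=\sum_{n\in\Z}\frac{(q^nz)^2}{(1-q^nz)^3}+s_1
\end{equation}
identify $\C^\times/q^\Z$ with its group of complex points.

For real $q$ of either sign, $\Tate(q)$ is defined over $\R$, and complex conjugation is $z\mapsto\bar z$. This reverses the circle $\gamma$. As $\gamma$ belongs to a $\Z$-basis of the homology, \emph{it generates $H_1(\Tate(q)(\C),\Z)^-$}.

\begin{prop}\label{prop:cusps}
Fix $N$ and a family $p_a$ as in Theorem~\ref{thm:main}. For $|a|\gg0$, the roots of $p_a$ are real, and can be numbered $u_1,\dots,u_d$ in such a way that the following holds. At $u=u_k$, the pair $(E_t,P)$ is isomorphic over $\R$ to $(\Tate(q),w^{-1})$, for real numbers $q$ and $w$ with
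\[
|w|=|q|^{k/N},\qquad \log|q|=-\frac N{\gcd(k,N)}\log|a|+O(1).
\]
\end{prop}

\begin{proof}
We start from the Tate curves. For $1\le k\le d$ and a small complex number $r\ne0$, put
\[
(q,w)=
\begin{cases}
(r^N,\ r^k)&\text{if }\gcd(k,N)=1,\\
(-r^4,\ r)&\text{if }N=8,\ k=2,\\
(r^5,\ -r^{k/2})&\text{if }N=10,\ k=2\text{ or }4.
\end{cases}
\]
In each case $w$ has order $N$ in $\C^\times/q^\Z$, we have $|w|=|q|^{k/N}$ and $q=\pm r^{N/\gcd(k,N)}$, and the two exponents of $r$ are coprime.

For small $r$, the isomorphism class over $\C$ of $(\Tate(q),w^{-1})$ determines $k$ and $r$. Indeed, the $j$-invariant determines $q$. It is not $0$ or $1728$, so the only automorphisms are $z\mapsto z^{\pm1}$, and the inequalities $|q|^{1/2}<|w|<1$ then determine $w$. Finally, $q$ and $w$ determine $k$ and $r$.

By~\eqref{eq:tate}, for each $k$ the pair $(\Tate(q),w^{-1})$ is defined over the field $K$ of convergent Laurent series in $r$ with real coefficients. By Section~\ref{sec:curves}, it is $K$-isomorphic to $(E_t,P)$ for a value $u=U_k(r)$ in $K$. The isomorphism specialises at every small $r\ne0$, and is defined over $\R$ when $r$ is real.

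View $U_1,\dots,U_d$ as holomorphic maps from a small disc to $\P^1(\C)$. We have just seen that on the punctured disc they are injective, with pairwise disjoint images. So each $U_k$ is a local isomorphism at $0$, and the $d$ points $U_k(0)$ are distinct. In particular, $j(E_t)$ has a pole of order $N/\gcd(k,N)\ge4$ at $U_k(0)$.

Outside $\Sigma$, the coefficients of~\eqref{eq:model} are regular, and by Table~\ref{tab:tnf} its discriminant $\Delta/c^{12}$ vanishes to order at most $2$. (The double zeros are $t=\infty$ for $N=8$, and the roots of $t^2-3t+1$ for $N=10$.) Thus the poles of $j(E_t)$ outside $\Sigma$ have order at most $2$, and the $U_k(0)$ are the $d$ points of $\Sigma$.

By~\eqref{eq:pencil} and Lemma~\ref{lem:units}, for $a\ne0$ the roots of $p_a$ are the solutions of $\psi(u)=1/a$, where $\psi=-p_\infty/p_0$, and $\psi$ has a simple zero at each point of $\Sigma$. So $\psi(U_k(r))$ is a real power series with a simple zero at $r=0$. For $|a|\gg0$, it therefore takes the value $1/a$ at a real number $r_k$ with $\log|r_k|=-\log|a|+O(1)$. The numbers $u_k=U_k(r_k)$ are $d$ distinct real roots of $p_a$, and have the stated properties.
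\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $|a|$ be large. By Lemma~\ref{lem:units} and Proposition~\ref{prop:cusps}, the field $F$ is totally real of degree $d$, with embeddings $\sigma_k\colon u\mapsto u_k$. Identify $E^{\sigma_k}$ with a real Tate curve as in that proposition. Then the circle is a generator $\gamma_k$ of $H_1(E^{\sigma_k}(\C),\Z)^-$, and $x_s\equiv ks/N$ modulo $\Z$. Proposition~\ref{prop:circle} gives
\[
\langle\gamma_k,S_s^{\sigma_k}\rangle=\frac1{\gcd(k,N)}\cdot\frac{N^4}3\,\BB\Bigl(\frac{ks}N\Bigr)\log|a|+O(1).
\]
Taking determinants yields the formula for $R(a)$, with
\[
C_N=\prod_{k=1}^d\frac{\gcd(2,N)}{\gcd(k,N)} .
\]
This is $1$, $4$ and $4$ for $N=7$, $8$ and $10$.

It remains to see that the leading coefficient is not zero. For $0\le n\le N$ we have $\frac{N^3}3\BB(n/N)=n(N-n)(N-2n)/6$. So the matrices $\bigl(\frac{N^3}3\BB(ks/N)\bigr)_{k,s}$ are
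\[
\begin{pmatrix}5&5&2\\5&-2&-5\\2&-5&5\end{pmatrix},\qquad
\begin{pmatrix}7&8&5\\8&0&-8\\5&-8&7\end{pmatrix},\qquad
\begin{pmatrix}12&16&14&8\\16&8&-8&-16\\14&-8&-12&16\\8&-16&16&-8\end{pmatrix},
\]
with determinants $-392$, $-1536$ and $416000$. Hence $R(a)/\log^d|a|$ tends to $2^3\cdot7^5$, $2^{20}\cdot3$ and $2^{14}\cdot5^7\cdot13$ respectively, and $S_1,\dots,S_d$ are linearly independent for $|a|\gg0$. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:sample} is the case $N=7$, $\eps=1$, $\eps'=-1$. \qed

\end{document}
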